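# A short proof of Kapur's modular AC congruence closure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapur proved that his modular congruence closure algorithm turns ground equations over several associative-commutative (AC) symbols and uninterpreted symbols into a unique reduced canonical rewrite system. We give a short, self-contained proof. All the equations that the algorithm ever holds, including the discarded ones, form a single terminating rewrite system. One induction shows that this system is confluent and has the same normal forms as the output. The modules and their combination then need no separate correctness proofs.

## 1. Previous work and what is new

For one AC symbol, completion of ground equations goes back to Ballantyne and Lankford [BL81] and, through Gröbner bases, to [KKN85]. Narendran and Rusinowitch [NR91] and Marché [Mar91] treated several AC symbols using an AC-compatible order that is total on ground terms.

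Bachmair, Ramakrishnan, Tiwari and Vigneron [BRTV00, BTV03] avoided that order by naming subterms with constants, as in [Kap97]. Their calculus uses extension rules. Conchon, Contejean and Iguernelala [CCI12] added a Shostak theory and proved completeness with a well-founded order on equational proofs. Ringeissen and Vigneron [RV24] give a combination procedure in the Nelson–Oppen style.

Our target is the main combination theorem of Kapur [Kap23, Theorem 8.1], which allows a separate monomial order for each AC symbol and includes uniqueness. Its proof rests on eight earlier results:

- uninterpreted congruence closure (2.2);
- completion for one AC symbol (3.3–3.6);
- two update procedures (6.1, 6.2);
- propagation between AC symbols (7.1).

For completion in general, Hirokawa, Middeldorp, Sternagel and Winkler [HMSW19] replaced proof orders by peak decreasingness, a criterion proved by multiset induction on labelled conversions. An AC version appears in [NHM24]. These proofs take a reduction order on all terms as given.

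**What is new** is the following proof, which is simpler in three respects.

1. The confluence induction runs along the rewrite relation of the history itself. We construct no order on mixed terms, proofs or conversions, and we use no extension rules.
2. Overlaps are examined only in the final, reduced system, where there is just one kind. Union-find, uninterpreted closure, interreduction and the updates of rules are all instances of one simplification move.
3. Correctness does not depend on the schedule. It therefore also covers the interleaved versions for which Kapur expects complex proof orders to be necessary [Kap23, §7.1].

The ingredients have classical ancestors. Our "linked" steps are a form of Winkler and Buchberger's connectedness [WB86], which Küchlin [Küc85] used to justify deleting rules. The induction is that of Newman's lemma, the halting argument is Buchberger's, and the uniqueness argument is the usual one for reduced systems (compare [Mét83]). We give all these arguments in full. The only result we quote is the following.

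**Dickson's lemma** [Dic13]. *In every infinite sequence of finite multisets over a finite set, some member is contained in a later one.*

## 2. The theorem

**Terms.** Fix a finite signature of constants, uninterpreted symbols $h$, and AC symbols $f$. Terms are ground and are taken modulo AC. We draw them as flattened trees: the leaves are constants, and an $f$-node has at least two unordered children, none of them an $f$-node. A term $t$ *contains* $l$ if $t=K[l]$ for some context $K$. For example, $f(a,b,c)$ contains $f(a,c)$.

For a nonempty multiset $A$ of constants, $f(A)$ is an *$f$-monomial*, with $f(\{c\})=c$. The *flat* terms are the constants, the monomials, and the terms $h(c_1,\dots,c_k)$ with constant arguments. An equation is *pure* if it equates a flat term with a constant, or two $f$-monomials for the same $f$.

**Purification.** Let $S$ be a finite set of equations. While some equation is impure, replace one of its nonconstant flat subtrees $u$ by a fresh constant $c$, and add $u=c$. Names may be shared between occurrences. The process stops because the impure equations lose inner nodes.

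Consequences in the old signature do not change. The old equations follow from the new ones, and substituting $u$ for $c$ turns a new derivation into an old one.

Fix a purification $E_0$ of $S$. Let $C$ be the enlarged set of constants, and let $\approx$ be the congruence generated by $E_0$.

**Orders.** Fix a total order on $C$. For each $f$, fix a computable total order on $f$-monomials that extends it and is *admissible*:
$$f(A+B)>f(A),\qquad f(A)>f(A')\ \Rightarrow\ f(A+B)>f(A'+B)$$
for nonempty multisets $A,A',B$. Constants are smaller than nonconstant terms, as throughout [Kap23, §§6–8].

Put these orders in a row. The constants come first, followed by the other flat terms grouped by head symbol, with each $h$-group ordered lexicographically. By Dickson's lemma, this is a well-order $>$ on flat terms.

**Rules.** A *rule* is a pure equation with distinct sides, written $l\to r$ with $l>r$. It rewrites any term $K[l]$ to $K[r]$. A system of rules is *canonical* if it is terminating and confluent on all terms. It is *reduced* if no side of a rule can be rewritten by another rule. We split a system $R$ into parts $R_C$, $R_U$ and $R_f$, according to whether the left side is a constant, has an uninterpreted head, or has head $f$.

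**Theorem 1 (Kapur).** *Kapur's algorithm, recalled in Section 4, halts on $E_0$ and returns a finite system $R=R_C\cup R_U\cup\bigcup_f R_f$ with these properties.*

1. *$R$ and each of its parts are reduced and canonical.*
2. *$R$ generates $\approx$. Hence two terms of the original signature have the same normal form exactly when their equality follows from $S$ and AC.*
3. *$R$ is the only reduced canonical system of rules that generates $\approx$.*

## 3. The history is confluent

The right side of a rule is a constant or has the same AC head as the left side. Together with admissibility, this gives two facts:

- Rewriting a flat term gives a smaller flat term.
- Rewriting a side of a pure equation gives a pure equation.

**Lemma 2.** *Every system of rules terminates.*

*Proof.* This is clear on flat terms. No step creates an inner node, so along an infinite rewrite sequence the inner nodes are eventually fixed. From then on, each step changes only the leaf children of one node, and some node is changed infinitely often. Take that node and replace its non-leaf children by a fixed constant. This gives an infinite decreasing sequence of flat terms, which is impossible. ∎

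We work with finite lists of pure equations, allowing repetitions. Trivial equations $t=t$ are always dropped, so **every equation in a list is a rule**. A *run* is a sequence of lists $E_0,\dots,E_n$, each obtained from the previous one by one of two moves.

- **Add** a pure equation that follows from the list.
- **Simplify** an equation by rewriting one of its sides once with another member of the list.

Both moves preserve the congruence. The *history* of the run is $H=E_0\cup\dots\cup E_n$.

The *critical pair* of two rules $f(A)\to f(A')$ and $f(B)\to f(B')$ is the pure equation
$$f(D-A+A')=f(D-B+B'),$$
where $D=A\vee B$ is the least multiset containing $A$ and $B$.

A run is *finished* if $E_n$ is reduced and the following holds. For any two distinct left sides in $E_n$ with the same AC head, some two rules of $H$ with those left sides have a critical pair that is trivial or lies in $H$.

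**Proposition 3.** *The last list $R$ of a finished run is canonical.*

*Proof.* Say that two $H$-steps $t\to u$ and $t\to v$ *meet* if $u$ and $v$ rewrite by $H$ to a common term, in zero or more steps. Call them *linked*, written $u\sim_t v$, if they are connected by a chain of $H$-steps from $t$ in which neighbours meet. Linking is preserved by contexts.

**(A) Every $H$-step is linked to an $R$-step.**

It suffices to link a step $K[l]\to K[r]$ that uses a rule of $E_i$ to a step that uses a rule of $E_{i+1}$. There is nothing to do unless the next move simplifies $l\to r$.

If the move rewrites $r$ to $r'$, take the step $K[l]\to K[r']$. Its rule is in $E_{i+1}$, and $K[r]\to_H K[r']$.

If the move rewrites $l$ to $l'$, take the step $K[l]\to K[l']$. It uses the simplifying rule, which remains in $E_{i+1}$. The two steps meet because $l'=r$ is trivial or is a rule of $H$, in one direction or the other.

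**(B) Any two $R$-steps from a term $t$ are linked.**

Let them use $l_1\to r_1$ and $l_2\to r_2$. If the two occurrences share no leaf, then $t=K[l_1,l_2]$ and the steps meet at $K[r_1,r_2]$. If they share a leaf and use the same rule, their results are equal.

Otherwise they share a leaf and, since $R$ is reduced, neither left side contains the other. So neither is a constant, both sit at the parent of the shared leaf, and that parent is an AC node. Thus $l_1=f(A)$ and $l_2=f(B)$, and both steps take place inside an occurrence of
$$w=f(A\vee B)=K_1[l_1]=K_2[l_2].$$

Since the run is finished, $H$ has rules $l_i\to r_i'$ whose critical pair $K_1[r_1']=K_2[r_2']$ is trivial or lies in $H$. The only $R$-step from $l_i$ leads to $r_i$, so (A) gives $r_i'\sim_{l_i}r_i$. Therefore
$$K_1[r_1]\ \sim_w\ K_1[r_1']\ \sim_w\ K_2[r_2']\ \sim_w\ K_2[r_2],$$
which proves (B).

By (A) and (B), any two $H$-steps from the same term are linked. We now show that every term $t$ has exactly one $H$-normal form, by induction along $\to_H$, which Lemma 2 permits. This is clear if $t$ is irreducible. Otherwise each one-step reduct of $t$ has exactly one normal form. Steps that meet lead to the same normal form, and hence so do linked steps. So $t$ has exactly one.

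By (A), a term irreducible by $R$ is irreducible by $H$. Since $R\subseteq H$, every $R$-normal form of $t$ is its unique $H$-normal form. As $R$ terminates, it is canonical. ∎

## 4. Proof of Theorem 1

### The algorithm

Put the constant equations and uninterpreted equations of $E_0$ in a list $U$. For each AC symbol $f$, keep a rule set $Q_f$, initially empty, and a list of *pending* equations, initially the equations of $E_0$ that involve $f$. Repeat the following round until it creates no constant rule in step 2(b).

1. Copy into $U$ the constant rules created in the previous round. Simplify within $U$ until it is reduced, and write $U=R_C\cup R_U$.
2. For each $f$:

   (a) Move to the pending list the rules of $Q_f$ whose left sides $R_C$ reduces. Copy $R_C$ into $Q_f$ and normalize the right sides in $Q_f$.

   (b) While an equation is pending, remove it and normalize its sides with $Q_f$. If they differ, *create* the resulting rule, as follows. Make its critical pairs with $Q_f$ pending. Move to the pending list the rules of $Q_f$ whose left sides it reduces. Insert it into $Q_f$, and normalize the right sides.

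Return $R=U\cup\bigcup_f Q_f$.

This is Kapur's GeneralCongruenceClosure. Step 1 comprises his $CC$, $\mathrm{update}_C$ and $\mathrm{update}_U$, which replace constants by least representatives and merge rules with equal left sides. Step 2 is SingleACCompletion in the first round and $\mathrm{update}_{AC}$ afterwards. We keep $R_C$ current and right sides reduced, as his text requires, although his pseudocode omits some of these assignments.

### It halts

A rule leaves $Q_f$ only when an incoming rule reduces its left side. So a monomial that is once reducible by $Q_f$ stays reducible. A newly created left side is irreducible, and therefore contains no left side created earlier for $f$. By Dickson's lemma, only finitely many rules are created in the whole execution.

Hence there are finitely many rounds. Step 1 halts because each simplification lowers a side in a well-order. Step 2(b) halts because each pass that creates no rule shortens the pending list.

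### It is a finished run

List all the equations held in $U$, in the $Q_f$ and in the pending lists. Copying a rule or forming a critical pair is an Add move. Normalizing, and discarding duplicates at the end, are Simplify moves. Transfers between a pending list and $Q_f$ change nothing. So the execution is a run, and $R$ generates $\approx$.

In the last round, step 2(a) replaces the old constant rules of $Q_f$ by $R_C$, since all of them have passed through step 1. No new ones are created. Thus $U=R_C\cup R_U$ and $Q_f=R_C\cup R_f$, and each is reduced by construction. They share no function symbol, so their union is reduced.

Finally, take two rules of $R_f$. When the later one was created, the left side of the earlier one was in $Q_f$, and a critical pair for these two left sides was added. So the run is finished, and $R$ is canonical by Proposition 3.

### Its parts are canonical

Each part is reduced. For $R_C$ and $R_U$, the run with no moves is already finished.

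The rules of $R_f$ contain only irreducible constants. So $R$ joins their critical pairs using $R_f$ alone. Adding these pairs and simplifying them away is a finished run from $R_f$ to itself. Proposition 3 applies in each case, which completes claims 1 and 2.

### It is unique

Let $R'$ be any reduced canonical system of rules that generates $\approx$. Congruent terms have the same normal form, and rewriting lowers flat terms. So the normal form of a flat term $u$ is the least flat term $\hat u$ congruent to it.

Since $R'$ is reduced, its left sides are the reducible flat terms that are minimal under containment, and its right sides are their normal forms. Thus
$$R'=\{\,u\to\hat u\ :\ u\text{ is minimal under containment among flat terms with }u\ne\hat u\,\}.$$
This depends only on $\approx$ and the orders, which proves claim 3. ∎

## 5. Supplement: further laws

Theorem 1 is now proved. Kapur follows it with a remark about AC symbols that satisfy further laws. For idempotency, nilpotency and identity, treated in his Lemmas 4.1–4.5, the algorithm need not be changed at all.

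Give each $f$ at most one *square law*, $f(x,x)=x$ or $f(x,x)=z$, and optionally an *identity law* $f(x,e)=x$. Here $z$ and $e$ are constants depending on $f$. Add to $E_0$ the finitely many instances with $x\in C$, and let $R$ be the output. Replace $z$ and $e$ by their normal forms. Let $L$ consist of the instances of the laws, oriented from left to right, in which $x$ is nonconstant and has head other than $f$.

**Corollary 4.** *$R\cup L$ is terminating and confluent, and it generates the congruence defined by $E_0$ and the laws.*

*Proof.* An $L$-step either lowers the number of inner nodes or just deletes a leaf child of an $f$-node. So the proof of Lemma 2 gives termination.

Every ground instance of a law is joinable. To see this, split $x$ into its $f$-factors and apply $L$ to the nonconstant ones. What remains, in a common context, is an equation between monomials that is trivial or follows from the constant instances. This also proves the claim about the congruence.

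By the induction in Proposition 3, it remains to show that two steps from the same term meet. We may assume that one is an $L$-step. Disjoint steps commute. If one step rewrites a copy of $x$ used by the other, repeat it in the remaining copies to obtain another instance of the law, which is joinable. Otherwise, since $e$ is irreducible, the steps act at the same $f$-node and share a child. There are three cases.

- One is an $R$-step. The shared child is then $e$. By the description of $R$ above, the rule is $f(c,e)\to c$ for some $c$. Both steps delete one $e$.
- Both use the same law. Their results are equal.
- One uses the identity law and the other a square law $f(x,x)\to y$. They take $f(x,x,e)$ to $f(x,x)$ and $f(y,e)$. The first rewrites to $y$, which is joinable with the second. ∎

We make no claim about Kapur's separate algorithms for cancellative and group symbols, or about the orders of his Section 9. They lie outside Theorem 8.1.

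For cancellation without an identity, the theorem does not carry over verbatim. From $f(a,c)=a$, cancellation gives $f(h(a),c)=h(a)$. The term $h(a)$ equals neither constant, as the model $(\mathbb N,+)$ with $a=c=0$ and $h(n)=n+1$ shows. So under any sound pure rules these two terms keep their different head symbols, and cannot be joined.
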